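\documentclass[]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{mathrsfs}
\usepackage{sectsty}
\usepackage{hyperref}
\hypersetup{hidelinks}
\sectionfont{\scshape\centering\fontsize{12}{14}\selectfont}
\subsectionfont{\scshape\fontsize{12}{14}\selectfont}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator{\Corr}{Corr}
\DeclareMathOperator{\QCoh}{QCoh}
\DeclareMathOperator{\Strat}{Strat}
\DeclareMathOperator{\Form}{Form}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Fib}{Fib}
\DeclareMathOperator{\Inf}{Inf}
\DeclareMathOperator{\Shv}{Shv}
\DeclareMathOperator{\dSp}{dSp}
\DeclareMathOperator{\Kos}{Kos}
\newcommand{\iHom}{\underline{\operatorname{Hom}}}
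\newcommand{\sA}{\mathscr{A}}
\newcommand{\sB}{\mathscr{B}}
\newcommand{\sC}{\mathscr{C}}
\newcommand{\sD}{\mathscr{D}}
\newcommand{\sQ}{\mathscr{Q}}
\newcommand{\sR}{\mathscr{R}}
\newcommand{\sT}{\mathscr{T}}
\newcommand{\sV}{\mathscr{V}}
\newcommand{\sX}{\mathscr{X}}
\newcommand{\sY}{\mathscr{Y}}
\newcommand{\PrL}{\mathsf{Pr}^L_{\mathsf{st}}}
\newcommand{\dAfnd}{\mathsf{dAfnd}}
\newcommand{\dAff}{\mathsf{dAff}}
\newcommand{\dRig}{\mathsf{dRig}}
\newcommand{\PStk}{\mathsf{PStk}}
\newcommand{\str}{\mathrm{str}}

\title{\large \bf A short construction of the six-functor formalisms for quasi-coherent sheaves and stratifications on rigid-analytic varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Soor's theorem that quasi-coherent sheaves and analytic stratifications on derived rigid spaces carry six-functor formalisms. The proof does not use the extension theorems of Mann, Scholze or Heyer--Mann. The $!$-able morphisms come from a single operation on objects, that of adjoining everything which has an atlas. The case of stratifications becomes elementary once the stratifying stack is identified with a presheaf of sets.
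\end{abstract}

\tableofcontents

\section{Introduction}

Let $K/\mathbf{Q}_p$ be a complete field extension. This article reproves the main theorem of Soor's paper \cite{Soor}, which is assembled in \S4.5, \S4.11 and \S4.13 there. We write $\dAfnd\subseteq\dRig$ for derived affinoid and derived rigid spaces over $K$, and $\PStk$ for prestacks on derived bornological algebras. All terms are recalled in the body of the text.

\begin{thm}[Soor]\label{thm:main}
\begin{enumerate}[(i)]
\item The six-functor formalism $\QCoh$ on $\dAfnd$, in which $f_!=f_*$ for all $f$, extends uniquely to a six-functor formalism
\[
\QCoh:\Corr(\Shv_{\mathrm{weak}}(\dAfnd),E)\to\PrL
\]
with $\QCoh^*$ right Kan extended from $\dAfnd$. Here $E$ contains the representable morphisms, is stable under disjoint unions and diagonals, is $*$-local on the target, $!$-local on the source and tame, and is the least such class. The same holds for $\PStk$, with a class $\widetilde E$.
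\item For a qcqs morphism $f$ in $\dRig$, the functor $f_*$ preserves colimits and satisfies base change and the projection formula. Such morphisms belong to $E$, and on $\Corr(\dRig,\mathrm{qcqs})$ the formalism of (i) is the one defined by $f_!=f_*$.
\item The stratifying stack gives a symmetric monoidal functor
\[
(-)_\str:\Corr(\dAfnd,\mathrm{good})\to\Corr(\PStk,\widetilde E).
\]
The composite $\Strat:=\QCoh\circ(-)_\str$ extends uniquely to a six-functor formalism on $(\dRig,E_\str)$ with $\Strat^*$ right Kan extended from $\dAfnd$.
\end{enumerate}
\end{thm}

Soor's proof of (i) follows Scholze \cite[``Passage to stacks'']{Scholze}; the standard reference is now Heyer--Mann \cite[Theorem 3.4.11]{HM}. It enlarges a class of \emph{morphisms} by three extension principles of Mann \cite[\S A.5]{Mann}, for disjoint unions, for descent on the source and for locality on the target. These are interleaved in a nested transfinite iteration, during which composition, diagonals and tameness must be controlled. Part (ii) takes five more applications of the extension principles, and (iii) uses model $\infty$-categories to commute geometric realizations with fiber products. A different construction, for Gelfand stacks, goes through the theory of Gestalten \cite[Construction 2.1.2]{ALRS}.

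Our proof rests on three observations.
\begin{itemize}
\item[$\star$] Since all morphisms of affinoids are $!$-able, $E$ is determined by a class of \emph{objects}. One operation produces this class: adjoin every object which has a $!$-cover by objects already obtained. Stability under composition and diagonals is then automatic, and the other properties in (i) are read off at the end.
\item[$\star$] The two Kan extensions which carry the formalism across this operation are both computed by one instance of Yoneda's lemma. Day convolution supplies their monoidal structures, so no operadic Kan extension has to be analysed.
\item[$\star$] The germ of the diagonal is a subfunctor of $X\times X$. Hence $X_\str$ is a presheaf of \emph{sets}, and its fiber products can be computed on elements.
\end{itemize}

Several ideas are borrowed. Alternating right and left Kan extensions on correspondences goes back to \cite{LZ,GR,Mann,Scholze}, and versions of Lemma \ref{lem:yoneda} appear in \cite{GR} and \cite[Appendix C]{BH}. Induction on atlases is the usual way to treat higher Artin stacks, see \cite{LZ,Khan}. Lemma \ref{lem:covers} is the standard argument that universal descent defines a topology \cite{LZ}. For gluing along idempotent algebras see \cite{Mathew,CS}, and for rational localizations as idempotent algebras see \cite{BK,BKK}. Our infinitesimal elements are the bornological version of the $\dagger$-nilradical of Rodr\'iguez Camargo \cite{RC}.

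\subsection{The content of this paper.}

\emph{In \S\ref{sec:algebra}} we prove a gluing lemma for idempotent algebras, which later gives both $*$-descent and $!$-descent for finite covers.

\emph{In \S\ref{sec:abstract}} we construct the extension to stacks. The only result on six-functor formalisms which we quote is the existence of a formalism with $f_!=f_*$ (Theorem \ref{thm:proper}), which is also the starting point of \cite{Soor}.

\emph{In \S\ref{sec:rigid}} we deduce what we need about derived affinoids from classical rigid geometry, and prove Theorem \ref{thm:main}.

We take definitions from \cite{Soor}, but no results. Our method uses that all affine morphisms are $!$-able, so it does not reprove Scholze's extension theorem for a general geometric setup. Nor do we revisit the applications of the formalisms to local cohomology and differential operators given in \cite{Soor}.

\section{Homotopical algebra}\label{sec:algebra}

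Category means $\infty$-category, and tensor products are derived.

\subsection{Idempotent algebras}

Let $\sD\in\mathsf{CAlg}(\PrL)$. A commutative algebra $A$ in $\sD$ is \emph{idempotent} if $A\otimes A\xrightarrow{\sim}A$. Then $\Mod_A\sD$ is a full subcategory of $\sD$, and the inclusion has left adjoint $A\otimes-$ and right adjoint $\iHom(A,-)$. The space of algebra maps $A\to R$ is contractible if $R\in\Mod_A\sD$, and is empty otherwise \cite[\S4.8.2]{HA}.

\begin{lem}\label{lem:gluing}
Let $A_1,\dots,A_n$ be idempotent algebras in $\sD$ with $\bigotimes_i\Fib(1\to A_i)\simeq0$. For nonempty $I\subseteq\{1,\dots,n\}$ put $A_I:=\bigotimes_{i\in I}A_i$. Then
\[
\sD\to\lim_I\Mod_{A_I}\sD
\]
is an equivalence, both for the functors $P_I=A_I\otimes-$ and for the functors $P_I=\iHom(A_I,-)$.
\end{lem}
\begin{proof}
Put $F_i:=\Fib(1\to A_i)$. If $P_iM\simeq0$ for all $i$, then $M\simeq F_i\otimes M$ (resp.\ $M\simeq\iHom(F_i,M)$) for all $i$. Iterating gives $M\simeq0$. So our exact functor is conservative.

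It has a right (resp.\ left) adjoint, sending $(M_I)$ to the limit (resp.\ colimit) of the $M_I$ in $\sD$. This is a finite (co)limit, so $P_j$ takes it to the (co)limit of the objects $P_jM_I\simeq M_{I\cup\{j\}}$. The latter is $M_{\{j\}}$, because the cube $I\mapsto M_{I\cup\{j\}}$, with $I=\emptyset$ allowed, is constant in the direction $j$. Thus the counit (resp.\ unit) is invertible. A conservative functor with a fully faithful adjoint is an equivalence.
\end{proof}

\subsection{Bornological modules}\label{subsec:born}

Let $\sV:=D(\mathsf{CBorn}_K)$ be the derived category of complete bornological $K$-vector spaces, with a cardinality bound on its generators which makes it presentable. We use the following basic facts \cite{Schneiders,Kelly,BKK}. Here $x=(x_1,\dots,x_n)$.
\begin{itemize}
\item[$\star$] We have $\sV\in\mathsf{CAlg}(\PrL)$. It carries a left and right complete $t$-structure, $\sV_{\geqslant0}$ is closed under $\otimes$, and the unit $K$ is projective.
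\item[$\star$] Banach spaces form a full subcategory of the heart, and their exact sequences remain exact there. For Banach spaces $M,N,P$, maps $M\otimes N\to P$ are bounded bilinear maps, and $M\otimes K\langle x\rangle\simeq M\langle x\rangle$.
\end{itemize}
Put $\mathsf{dAlg}:=\mathsf{CAlg}(\sV_{\geqslant0})$. An \emph{element} of $R\in\mathsf{dAlg}$ is a map $K\to\pi_0R$, or equivalently a homotopy class of algebra maps $K[t]\to R$. The $K[t]$-algebra $K\langle t\rangle$ is idempotent, because multiplication by $t-t'$ on $K\langle t,t'\rangle$ is injective with cokernel $K\langle t\rangle$. Hence so is the $K[x]$-algebra $K\langle x\rangle$.

\begin{lem}\label{lem:postnikov}
Let $A\in\mathsf{dAlg}$.
\begin{enumerate}[(i)]
\item If $M,N$ are connective $A$-modules and each $\pi_mM\otimes_AN$ is discrete, then $\pi_m(M\otimes_AN)\simeq\pi_mM\otimes_AN$.
\item If $A'$ is an idempotent $A$-algebra, a morphism $A\to R$ in $\mathsf{dAlg}$ factors through $A'$ as soon as $A\to\pi_0R$ does.
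\end{enumerate}
\end{lem}
\begin{proof}
(i): Induct on the Postnikov tower of $M$, using that $-\otimes_AN$ is right $t$-exact. (ii): The stable subcategory $\Mod_{A'}\sV\subseteq\Mod_A\sV$ is closed under limits and contains the $\pi_0R$-modules $\pi_mR$. So it contains $R=\lim_m\tau_{\leqslant m}R$.
\end{proof}

\section{Abstract six-functor formalisms}\label{sec:abstract}

A \emph{geometric setup} $(\sX,E)$ consists of a category $\sX$ with finite products and a wide subcategory $E$ stable under base change. The category $\Corr(\sX,E)$ of spans $X\leftarrow Z\to Y$ with right leg in $E$ is symmetric monoidal under $\times$. A \emph{six-functor formalism} is a lax symmetric monoidal functor $D:\Corr(\sX,E)\to\PrL$. We write $D^*$ and $D_!$ for its restrictions to $\sX^{\mathsf{op}}$ and to $E$. If $E$ is closed under diagonals, then $f,fg\in E$ implies $g\in E$. We quote two results.

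\begin{thm}[{\cite{Macpherson}, \cite[Theorem B]{CLL}, \cite[Proposition A.5.10]{Mann}}]\label{thm:proper}
Let $(\sX,P)$ be a geometric setup with $P$ closed under diagonals, and let $D^*:\sX^{\mathsf{op}}\to\mathsf{CAlg}(\PrL)$ be a functor. Suppose that for $f\in P$ the right adjoint $f_*$ preserves colimits and satisfies base change and the projection formula. Then $D^*$ extends to a six-functor formalism on $(\sX,P)$ with $f_!=f_*$, compatibly with restriction to smaller setups.
\end{thm}

\begin{thm}[{Day convolution; \cite{Glasman}, \cite[\S2.2.6]{HA}, \cite[\S3]{Nikolaus}}]\label{thm:day}
Let $\sT$ be presentably symmetric monoidal. For a small symmetric monoidal category $\mathscr I$, the category $\Fun(\mathscr I,\sT)$ is presentably symmetric monoidal, and its commutative algebras are the lax symmetric monoidal functors. For a symmetric monoidal functor $i:\mathscr I\to\mathscr J$, left Kan extension $i_!$ is symmetric monoidal, and its right adjoint $i^*$ induces restriction on lax symmetric monoidal functors.
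\end{thm}

\begin{rmk}[Size]\label{rmk:size}
We use Theorem \ref{thm:day} in a larger universe, in which $\sX$ and $\PrL$ are small. There we let $\sT$ be the category of presheaves on $\PrL$ which take colimits that are small in the original sense to limits. It is presentably symmetric monoidal. The Yoneda embedding $\PrL\subseteq\sT$ is symmetric monoidal and preserves small limits and colimits \cite[Proposition 5.3.6.2]{HTT}, \cite[Proposition 4.8.1.10]{HA}. Below, a \emph{formalism} is a lax symmetric monoidal functor $\Corr(\sX,E)\to\sT$. The values of the formalisms we construct are small limits of objects of $\PrL$, so they are six-functor formalisms.
\end{rmk}

\subsection{Kan extensions of correspondences}

For this subsection we allow conditions on both legs. Let $L,R$ be wide subcategories of $\sC$, each stable under base change along the other. Then $\Corr(\sC,L,R)$ denotes the category of spans with left leg in $L$ and right leg in $R$. Its opposite is $\Corr(\sC,R,L)$ \cite[\S2]{HHLN}.

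\begin{lem}\label{lem:yoneda}
Let $(\sC,L,R)\subseteq(\sC',\mathrm{all},R')$ be an inclusion of such triples, compatible with the base changes. Suppose that every morphism of $R'$ with target in $\sC$ lies in $R$. For $X\in\sC'$ put $J(X):=L\times_{\sC'}\sC'_{/X}$. Then
\[
\colim_{S\in J(X)}\Map_{\Corr(\sC,L,R)}(S,-)\xrightarrow{\ \sim\ }\Map_{\Corr(\sC',\mathrm{all},R')}(X,-)
\]
as functors on $\Corr(\sC,L,R)$.
\end{lem}
\begin{proof}
Evaluate at $Y\in\sC$. Taking the right leg maps both sides to the groupoid of morphisms $Z\to Y$ in $R$. On the fiber over $Z\to Y$ we find the map
\[
\colim_{S\in J(X)}\Map_L(Z,S)\to\Map_{\sC'}(Z,X).
\]
It is an equivalence, since the presheaf $\Map_{\sC'}(-,X)$ on $L$ is the colimit of the representables over it.
\end{proof}

\begin{prop}\label{prop:right}
Let $(\sX,E)$ be a geometric setup. Let $\sB\subseteq\sX$ be a full subcategory which is closed under finite products and contains the source of every morphism of $E$ with target in $\sB$. Then restriction identifies the formalisms $D$ on $(\sX,E)$ such that $D^*$ is right Kan extended from $\sB$ with the formalisms on $(\sB,E\cap\sB)$.
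\end{prop}
\begin{proof}
The functor $i:\Corr(\sB,E\cap\sB)\to\Corr(\sX,E)$ is fully faithful and symmetric monoidal. Write $h_X:=\Map_{\Corr(\sX,E)}(X,-)$. By Lemma \ref{lem:yoneda},
\begin{equation}\label{eq:hX}
i^*h_X\simeq\colim_{S\in\sB_{/X}}i^*h_S .
\end{equation}
So the fully faithful right Kan extension functor is given by $(i_*F)(X)=\lim_{S\in\sB_{/X}}F^*(S)$. It remains to lift $i^*\dashv i_*$ to commutative algebras. For this it suffices that the lax symmetric monoidal functor $i^*$ be symmetric monoidal.

As $i_!$ is symmetric monoidal and fully faithful, the map $1\to i^*1$ is invertible, and so is $\mu:i^*F\otimes i^*G\to i^*(F\otimes G)$ for $F,G$ in the image of $i_!$. Both sides of $\mu$ preserve colimits in $F$ and $G$. So we may take $F=h_X\otimes T$ and $G=h_Y\otimes T'$ with $T,T'\in\sT$, in which case $F\otimes G=h_{X\times Y}\otimes T\otimes T'$. The product functor $\sB_{/X}\times\sB_{/Y}\to\sB_{/X\times Y}$ is a right adjoint, hence cofinal. Thus \eqref{eq:hX} exhibits $\mu$ as a colimit of its instances with $X,Y\in\sB$, and these are invertible.
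\end{proof}

\subsection{Covers of universal $!$-descent}

Let $D$ be a formalism on $(\sX,E)$, with $E$ closed under diagonals. For a set $I$, let $\Delta_I$ be the category of pairs $([n],\mathbf i)$ with $[n]\in\Delta$ and $\mathbf i\in I^{n+1}$. Given $\{U_i\to X\}_{i\in I}$, put $U_{\mathbf i}:=U_{i_0}\times_X\dots\times_XU_{i_n}$.

\begin{defn}
A family $\{U_i\to X\}_{i\in I}$ in $E$ is a \emph{$!$-cover} if, for every $Z\to X$ in $\sX$,
\[
\colim_{\mathbf i\in\Delta_I^{\mathsf{op}}}D_!(U_{\mathbf i}\times_XZ)\xrightarrow{\ \sim\ }D(Z).
\]
\end{defn}

This notion is stable under base change, and is unaffected by extending $D$ to a larger class. Colimits in $\PrL$ are limits along the right adjoints. So, for a six-functor formalism, a single morphism is a $!$-cover exactly when it is of \emph{universal $!$-descent}.

\begin{lem}\label{lem:covers}
Let $\mathcal U=\{U_i\to X\}_{i\in I}$ be a family in $E$.
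\begin{enumerate}[(i)]
\item If the base change of $\mathcal U$ to each member of some $!$-cover of $X$ is a $!$-cover, then so is $\mathcal U$.
\item If $\mathcal U$ is refined by a $!$-cover, it is a $!$-cover. Composites of $!$-covers are $!$-covers.
\item If a full subcategory $\sR\subseteq E_{/X}$ is closed under binary products and contains a $!$-cover of $X$, then $\colim_{\sR}D_!\xrightarrow{\sim}D(X)$.
\end{enumerate}
\end{lem}
\begin{proof}
(i): Let $\{V_j\to X\}$ be the given $!$-cover, and consider $\colim_{\mathbf i,\mathbf j}D_!(U_{\mathbf i}\times_XV_{\mathbf j}\times_XZ)$. Taking the colimit over $\mathbf j$ first gives $\colim_{\mathbf i}D_!(U_{\mathbf i}\times_XZ)$. Taking it over $\mathbf i$ first gives $D(Z)$.

For the rest, suppose that a full subcategory $\sR\subseteq E_{/X}$ contains all $U_{\mathbf i}$, and that each $W\in\sR$ maps to some $U_i$. Then $\Delta_I^{\mathsf{op}}\to\sR$ is cofinal. Indeed, $\colim_{\mathbf i}\Map_X(W,U_{\mathbf i})$ is the realization of the \v Cech nerve of the nonempty space $\coprod_i\Map_X(W,U_i)$ over a point, so it is contractible.

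(ii): If some $U_i\to X$ has a section we may take $\sR=E_{/X}$, which has the final object $X$. Sections persist under base change, so $\mathcal U$ is then a $!$-cover. With (i), this proves the first claim. If $\{V_j\to X\}$ and all $\{W_{jk}\to V_j\}_k$ are $!$-covers, then the base change of the composite family to $V_j$ is refined by $\{W_{jk}\to V_j\}_k$, so (i) applies again.

(iii): The family of all objects of $\sR$ is a $!$-cover by (ii). Apply the cofinality statement to this family.
\end{proof}

\subsection{Extension by atlases}\label{subsec:atlases}

Let $\sA$ be a small category with finite limits and a subcanonical topology, and let $\sX:=\Shv(\sA)$. Fix a six-functor formalism $D_0$ on $(\sA,\mathrm{all})$ such that $D_0^*$ is a sheaf. The right Kan extension of $D_0^*$ to $\sX$ then takes colimits to limits.

Call a full subcategory $\sB\subseteq\sX$ a \emph{base} if it contains $\sA$ and is closed under finite limits. Put
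\[
E_\sB:=\{\,X\to Y\ :\ X\times_YB\in\sB\text{ for all }B\to Y\text{ with }B\in\sB\,\}.
\]
This class contains the morphisms of $\sB$ and is stable under composition and base change. It is also closed under diagonals: the base change of $X\to X\times_YX$ to $B$ is the equalizer of two maps $B\to X\times_YB$. The class $E_\sA$ consists of the representable morphisms.

Let $\sY$ be a base and $(\sY,F)$ a geometric setup containing $(\sA,\mathrm{all})$. Write $\Form(\sY,F)$ for the space of extensions of $D_0$ to a formalism $D$ on $(\sY,F)$ with $D^*$ right Kan extended from $\sA$. Put $\Form(\sB):=\Form(\sB,\mathrm{all})$. For a base $\sB\subseteq\sY$, Proposition \ref{prop:right} and the transitivity of Kan extensions give
\begin{equation}\label{eq:form}
\Form(\sY,F)\xrightarrow{\ \sim\ }\Form(\sB)\quad\text{if $F\subseteq E_\sB$ contains all morphisms of $\sB$.}
\end{equation}

\begin{defn}
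Let $\sB$ be a base with $\Form(\sB)$ contractible, and let $D$ be the formalism on $(\sX,E_\sB)$ given by \eqref{eq:form}. We let $\sB^+\subseteq\sX$ be the full subcategory of objects $X$ which admit a $!$-cover $\{B_i\to X\}$ in $E_\sB$ with all $B_i\in\sB$.
\end{defn}

\begin{prop}\label{prop:step}
With notation as above:
\begin{enumerate}[(i)]
\item $\sB^+$ is a base containing $\sB$, and $E_\sB\subseteq E_{\sB^+}$.
\item For every base $\sY$ with $\sB\subseteq\sY\subseteq\sB^+$, the space $\Form(\sY)$ is contractible.
\end{enumerate}
\end{prop}
\begin{proof}
(i): Clearly $\sB\subseteq\sB^+$. Let $X\to Y\leftarrow X'$ lie in $\sB^+$, and let $\{U_i\}$, $\{V_j\}$, $\{U'_k\}$ be $!$-covers of $X$, $Y$, $X'$ as in the definition. The objects
\[
U_i\times_YV_j\times_YU'_k=(U_i\times_YV_j)\times_{V_j}(V_j\times_YU'_k)
\]
lie in $\sB$. They form a $!$-cover of $X\times_YX'$, being a composite of base changes of the three given ones. Next, if $X\to Y$ is in $E_\sB$ and $Y\in\sB^+$, the $!$-cover $\{X\times_YV_j\to X\}$ shows that $X\in\sB^+$.

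(ii): Put $F:=E_\sB\cap\sY$. By \eqref{eq:form} the space $\Form(\sY,F)$ is contractible, with point $D$. Let $j:\Corr(\sY,F)\to\Corr(\sY,\mathrm{all})$ be the inclusion. By Theorem \ref{thm:day}, $j_!\dashv j^*$ is an adjunction on formalisms. The functor $j^*$ is conservative, as $j$ is essentially surjective. So it suffices to show that the unit $D\to j^*j_!D$ is invertible. For then an extension of $D$ along $j$ is the same as a formalism together with an equivalence from $j_!D$.

Lemma \ref{lem:yoneda}, applied to $(\sY,F,\mathrm{all})\subseteq(\sY,\mathrm{all},\mathrm{all})$, shows that $(j_!D)(X)$ is the value at $X$ of the left Kan extension of $D_!$ along $F\subseteq\sY$. Let $\sR\subseteq\sB_{/X}$ be the full subcategory of those $B\to X$ which lie in $F$. It is closed under binary products and contains a $!$-cover. So Lemma \ref{lem:covers}(iii) gives $D(X)\simeq\colim_\sR D_!$. As this holds for all $X\in\sY$, the functor $D_!$ on $F$ is left Kan extended from the full subcategory $\sB\subseteq F$. By transitivity, the unit at $X$ is therefore the map
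\begin{equation}\label{eq:unit}
\colim_{\sR}D_!\to\colim_{\sB_{/X}}D_! .
\end{equation}
Let $B\in\sB_{/X}$. The full subcategory $\sR_{/B}\subseteq\sB_{/B}$ is closed under binary products. It contains the base change $\{U_i\times_XB\to B\}$ of a $!$-cover of $X$ taken from $\sR$, because $U_i\times_XB\to U_i$ is a morphism of $\sB$. By Lemma \ref{lem:covers}(iii) again, $D_!$ on $\sB_{/X}$ is left Kan extended from $\sR$. Hence \eqref{eq:unit} is invertible.
\end{proof}

Now put $\sB_0:=\sA$ and $\sB_{\alpha+1}:=\sB_\alpha^+$, and take unions at limit ordinals. For a limit ordinal $\lambda$, the symmetric monoidal category $\Corr(\sB_\lambda,\mathrm{all})$ is the filtered union of the earlier ones, so $\Form(\sB_\lambda)=\lim_{\alpha<\lambda}\Form(\sB_\alpha)$. By induction, every $\Form(\sB_\alpha)$ is contractible and the classes $E_{\sB_\alpha}$ increase. The formalisms on them are compatible, by \eqref{eq:form}. The chain stops, since $\sX$ is small in the larger universe. Call its last term $\sC$ and put
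\[
E:=E_\sC .
\]
Then $\Form(\sX,E)$ is contractible, and its point $D$ has two properties.
\begin{enumerate}
\item[(A)] An object with a $!$-cover by objects of $\sC$ lies in $\sC$.
\item[(B)] Every object of $\sC$ has an \emph{atlas}, that is, a small $!$-cover by objects of $\sA$. For an object of $\sB_{\alpha+1}$ the atlas can be taken in $E_{\sB_\alpha}$.
\end{enumerate}
Indeed, (A) says that $\sC^+=\sC$. Property (B) follows by induction, composing $!$-covers; we may discard repetitions, and $\sA_{/X}$ is small.

\begin{defn}[\cite{Scholze,Soor}]
Given a formalism on $(\sX,F)$, the class $F$ is called:
\begin{enumerate}[(i)]
\item \emph{$*$-local on the target} if it contains each morphism whose base changes to objects of $\sA$ all lie in $F$;
\item \emph{$!$-local on the source} if $f\in F$ whenever $fg\in F$ for some $g\in F$ of universal $!$-descent;
\item \emph{stable under disjoint unions} if $\coprod_iX_i\to Y$ lies in $F$ for each small family $\{X_i\to Y\}$ in $F$;
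\item \emph{tame} if, for each $X\to S$ in $F$ with $S\in\sA$, there are a small family $S_i\in\sA$ and a morphism $\coprod_iS_i\to X$ in $F$ of universal $!$-descent.
\end{enumerate}
\end{defn}

\begin{thm}\label{thm:extension}
Suppose that every base change of the first inclusion $*\to*\amalg*$ to an object of $\sA$ lies in $\sA$ or is initial. Then $E$ has the properties (i)--(iv). Moreover, let $(\sX,E')$ be a geometric setup with $E'\supseteq E_\sA$ closed under diagonals. If $E'$ satisfies (i)--(iii) for some $D'\in\Form(\sX,E')$, then $E\subseteq E'$.
\end{thm}
\begin{proof}
To show that $X\to Y$ lies in $E$, we may base change so that $Y\in\sC$, and must then show that $X\in\sC$.

(i): If $\{S_i\to Y\}$ is an atlas, then $\{X\times_YS_i\to X\}$ is a $!$-cover by objects of $\sC$. Apply (A).

(ii): The source of $g$ lies in $\sC$. Apply (A).

(iii): The initial object $\emptyset$ of $\sX$ is strict and $D(\emptyset)=0$. So the empty family is a $!$-cover of $\emptyset$, and $\emptyset\in\sC$. By (i), the morphism $*\to*\amalg*$ now lies in $E$. So do its base changes $t_i:X_i\to X:=\coprod_iX_i$. By (A) it suffices to show that the $t_i$ form a $!$-cover.

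Coproducts in $\sX$ are disjoint and universal, so this amounts to showing that $(t_{i,!}):\coprod_iD(X_i)\to D(X)$ is an equivalence for every small coproduct $X$. Compose with the equivalence $(t_j^*):D(X)\to\prod_jD(X_j)$. By base change, the composite has the identity as its matrix. It is an equivalence since small coproducts and products agree in $\PrL$.

(iv): Here $X\in\sC$. Take an atlas $\{S_i\to X\}$. Then $\coprod_iS_i\to X$ lies in $E$ by (iii), and it is a $!$-cover by Lemma \ref{lem:covers}(ii).

For the last claim, we show by induction that $X\to*$ lies in $E'$ for all $X\in\sB_\alpha$. Granting this for $\alpha$, all morphisms of $\sB_\alpha$ lie in $E'$. Hence $E_{\sB_\alpha}\subseteq E'$ by (i), and $D'$ agrees with $D$ on $E_{\sB_\alpha}$ by \eqref{eq:form}. Let $X\in\sB_{\alpha+1}$ have an atlas $\{S_i\to X\}$ in $E_{\sB_\alpha}$. Then $\coprod_iS_i\to X$ and $\coprod_iS_i\to*$ lie in $E'$ by (iii), and the former is a $!$-cover for $D'$ by Lemma \ref{lem:covers}(ii). So $X\to*$ lies in $E'$ by (ii). The initial and limit cases are trivial. Taking $\sB_\alpha=\sC$ gives $E\subseteq E'$.
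\end{proof}

\section{Derived rigid geometry}\label{sec:rigid}

\subsection{Derived affinoids}

A \emph{derived affinoid algebra} is an $A\in\mathsf{dAlg}$ such that $\pi_0A$ is a classical affinoid algebra and every $\pi_mA$ is a finite $\pi_0A$-module. The opposite of their category is $\dAfnd$. We put $\QCoh(\dSp A):=\Mod_A\sV$.

A morphism $A\to B$ is a \emph{rational localization}, and $\dSp B\to\dSp A$ a \emph{rational subdomain}, if $\pi_0A\to\pi_0B$ is a classical rational localization and $\pi_mA\otimes_{\pi_0A}\pi_0B\xrightarrow{\sim}\pi_mB$ for all $m$. These morphisms are stable under composition. The \emph{weak topology} is generated by the finite, possibly empty, families of rational subdomains which cover on $\pi_0$.

We use the classical theory freely \cite{BGR}. Affinoid algebras are Noetherian, finite modules over them are Banach spaces, and submodules of finite modules are closed. So finite $\pi_0A$-modules are closed under kernels and cokernels among all $\pi_0A$-modules in the heart of $\sV$. They are also closed under extensions, by the horseshoe lemma, since $K$ is projective.

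\begin{prop}\label{prop:affinoid}
\begin{enumerate}[(i)]
\item Derived affinoid algebras are closed under pushouts in $\mathsf{dAlg}$, and $\pi_0$ takes these to classical completed tensor products.
\item Rational localizations are idempotent and stable under base change.
\item The weak topology is subcanonical, and $\QCoh^*$ is a sheaf for it.
\end{enumerate}
\end{prop}
\begin{proof}
(i): Call a connective module over a derived affinoid algebra \emph{coherent} if its homotopy modules are finite. Finite cell modules are coherent. By killing homotopy groups, a connective module is coherent if and only if it receives an $m$-connective map from a finite cell module for every $m$. So base change between derived affinoid algebras preserves coherence.

Given $A\leftarrow B\to C$, choose a surjection $K\langle x\rangle\to\pi_0A$. It lifts to $A$ by Lemma \ref{lem:postnikov}(ii). The algebras $B\langle x\rangle:=B\otimes K\langle x\rangle$ and $C\langle x\rangle$ are derived affinoid by Lemma \ref{lem:postnikov}(i), and $A$ is a coherent $B\langle x\rangle$-module. Hence
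\[
A\otimes_BC\simeq A\otimes_{B\langle x\rangle}C\langle x\rangle
\]
is a coherent $C\langle x\rangle$-module. Its $\pi_0$ is the quotient of $\pi_0C\langle x\rangle$ by the ideal generated by $\ker(\pi_0B\langle x\rangle\to\pi_0A)$.

(ii): Let $f_0,\dots,f_n\in\pi_0A$ generate the unit ideal, and put
\[
A':=A[f_0^{-1}]\otimes_{K[x]}K\langle x\rangle,\qquad x_i\mapsto f_i/f_0 .
\]
This $A$-algebra is idempotent and its formation commutes with base change. We show that the rational localizations are exactly the maps $A\to A'$.

Write $\Kos$ for the Koszul construction on the elements $f_0x_i-f_i$. The element $f_0$ is a unit in $\Kos(A[x])$. So $\Kos(A[x])\simeq A[f_0^{-1}]$, and $A'\simeq\Kos(A\langle x\rangle)$. For a finite $\pi_0A$-module $M$, it follows that $M\otimes_AA'$ is the complex $\Kos(M\langle x\rangle)$ of finite $\pi_0A\langle x\rangle$-modules. As a complex of abstract modules, this is the base change of the resolution $\Kos(M[x])$ of $M[f_0^{-1}]$ along $\pi_0A[x]\to\pi_0A\langle x\rangle$. That map of Noetherian rings is flat, as it induces isomorphisms on completions at the maximal ideals of the target. So $M\otimes_AA'$ is discrete.

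Taking $M=\pi_0A$ shows that $\pi_0A\otimes_AA'\simeq\pi_0A'$ is the classical localization. Taking $M=\pi_mA$ and using Lemma \ref{lem:postnikov}(i) shows that $A\to A'$ is a rational localization. Conversely, let $A\to B$ be a rational localization with $\pi_0B=\pi_0A'$. Lemma \ref{lem:postnikov}(ii) gives a map $A'\to B$ under $A$, and it is an isomorphism on all $\pi_m$.

(iii): Let $\{A\to A_i\}$ be a finite rational cover. The module $N:=\bigotimes_i\Fib(A\to A_i)$, with tensor products over $A$, is bounded below. By the proof of (ii), $\pi_0A\otimes_AN$ is the augmented alternating \v Cech complex of the classical cover. It vanishes by Tate's acyclicity theorem \cite[\S8.2]{BGR}. A lowest nonzero homotopy module of $N$ would survive in $\pi_0A\otimes_AN$, so $N\simeq0$. Lemma \ref{lem:gluing} now gives $\Mod_A\sV\simeq\lim_I\Mod_{A_I}\sV$, and in particular $A\simeq\lim_IA_I$. As the cover consists of monomorphisms, these are the sheaf conditions for $\QCoh^*$ and for the representable presheaves.
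\end{proof}

Let $\dAff\subseteq\mathsf{dAlg}^{\mathsf{op}}$ be any small full subcategory which contains $\dAfnd$ and is closed under countable limits. (Some such cutoff is needed for $\QCoh$ of a prestack to be presentable.) Let $\PStk$ be the category of presheaves on $\dAff$.

\begin{proof}[Proof of Theorem \ref{thm:main}(i)]
Restriction of scalars preserves colimits, and satisfies base change and the projection formula by associativity of $\otimes$. So Theorem \ref{thm:proper} makes $\QCoh$ a six-functor formalism on $(\dAfnd,\mathrm{all})$ and on $(\dAff,\mathrm{all})$. By Proposition \ref{prop:affinoid}, \S\ref{subsec:atlases} applies to $\dAfnd$ with the weak topology. It also applies to $\dAff$ with the trivial topology.

It remains to check the hypothesis of Theorem \ref{thm:extension}. The affinoid $\dSp(K\times K)$ is covered by two rational subdomains $\dSp K$. Their intersection $\dSp0$ is the initial sheaf, being covered by the empty family. So $*\amalg*=\dSp(K\times K)$ in $\Shv_{\mathrm{weak}}(\dAfnd)$, and $*\to*\amalg*$ is representable. In $\PStk$, a map $S\to*\amalg*$ with $S\in\dAff$ factors through one summand, so the base change is $S$ or $\emptyset$.
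\end{proof}

\subsection{Quasi-compact and quasi-separated morphisms}

Let $\sX:=\Shv_{\mathrm{weak}}(\dAfnd)$, and let $\sC$ and $E$ be as in \S\ref{subsec:atlases}. An \emph{analytic subspace} of a sheaf is a subsheaf whose pullback to each affinoid is a union of rational subdomains. A \emph{derived rigid space} is a sheaf which is a union of affinoid analytic subspaces. Quasi-compactness and quasi-separatedness are defined as for schemes.

Their elementary properties follow as for schemes, from the covering of $X\times_YX'$ by the affinoids $U\times_VU'$, where $U,U'$ are affinoid subspaces mapping into an affinoid subspace $V\subseteq Y$. Thus $\dRig$ is closed under finite limits in $\sX$, affinoids are qcqs, and qcqs morphisms are stable under composition, base change and diagonals. We obtain bases
\[
\sQ_0:=\dAfnd\ \subseteq\ \sQ_1\ \subseteq\ \sQ_2 ,
\]
where $\sQ_2$ consists of the qcqs spaces and $\sQ_1$ of those with representable diagonal. The class $P:=E_{\sQ_2}$ contains every qcqs morphism of $\dRig$.

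\begin{lem}\label{lem:basechange}
For $f:X\to Y$ in $P$, the functor $f_*$ preserves colimits and satisfies base change and the projection formula.
\end{lem}
\begin{proof}
First let $Y$ be affinoid, and consider only base change to affinoids. The claims hold when $X$ is affinoid. Suppose that $X=\colim_kX_k$ is a finite colimit in $\sX_{/Y}$, with maps $u_k:X_k\to X$. Then $f_*\simeq\lim_k(fu_k)_*u_k^*$, and likewise after base change. Finite limits in stable categories commute with colimits, pullback functors and tensor products. So the claims pass from the $X_k$ to $X$.

A finite union of subsheaves is the finite colimit of their intersections. We thus get the claims for finite unions of rational subdomains of an affinoid. We then get them for all $X\in\sQ_2$, since the intersections in a finite affinoid cover of $X$ are of this form.

For general $Y$, the functor $f^*$ is the limit of the functors $f_S^*$ over the affinoids $S\to Y$. By the base change just proved, $f_*$ is computed termwise \cite[Corollary 4.7.4.18]{HA}. All three claims can therefore be checked after pullback to affinoids.
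\end{proof}

Theorem \ref{thm:proper} now gives a formalism $\QCoh^P\in\Form(\sX,P)$ with $f_!=f_*$.

\begin{lem}\label{lem:finitecover}
A finite jointly epimorphic family of monomorphisms $\{U_i\to X\}_{i=1}^n$ in $P$ is a $!$-cover for $\QCoh^P$.
\end{lem}
\begin{proof}
The hypothesis is stable under base change, so we need only treat $Z=X$. For nonempty $I$, let $t_I:U_I\to X$ be the inclusion of $\bigcap_{i\in I}U_i$. By Lemma \ref{lem:basechange} we have $t_I^*t_{I,*}\simeq\mathrm{id}$ and $t_{I,*}t_I^*\simeq A_I\otimes-$, where $A_I:=t_{I,*}1\simeq\bigotimes_{i\in I}A_i$. So $A_I$ is idempotent, and $t_{I,*}$ identifies $\QCoh(U_I)$ with $\Mod_{A_I}\QCoh(X)$.

The functors $t_i^*$ are jointly conservative, and each of them kills $\bigotimes_j\Fib(1\to A_j)$. By the second case of Lemma \ref{lem:gluing}, $\QCoh(X)$ is thus the colimit in $\PrL$ of the $\QCoh(U_I)$ along pushforward. Finally, the functor $\mathbf i\mapsto\{i_0,\dots,i_m\}$ is cofinal, because $\Delta_I$ is weakly contractible for nonempty $I$.
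\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(ii)]
We show for $n=0,1,2$ that $\sQ_n\subseteq\sC$ and that $\Form(\sQ_n)$ is contractible. The first statement implies $E_{\sQ_n}\subseteq E$, by locality on the target. So the case $n=2$ and \eqref{eq:form} show that $P\subseteq E$ and that $\QCoh$ restricts to $\QCoh^P$ on $(\sX,P)$. With Lemma \ref{lem:basechange}, this contains the theorem.

The case $n=0$ is trivial. Assume the case $n\leqslant1$, and let $X\in\sQ_{n+1}$. Choose a finite cover of $X$ by affinoid subspaces $t_i:U_i\to X$. Then $t_i\in E_{\sQ_n}\cap P$. For $n=0$ this holds because $X$ has representable diagonal. For $n=1$ it holds because a subsheaf of a sheaf with representable diagonal has representable diagonal.

By \eqref{eq:form}, the formalisms $\QCoh$ and $\QCoh^P$ agree on $(\sX,E_{\sQ_n}\cap P)$. So the $t_i$ form a $!$-cover, by Lemma \ref{lem:finitecover}. Hence $X\in\sC$ by (A), and $X\in\sQ_n^+$. Proposition \ref{prop:step}(ii) now shows that $\Form(\sQ_{n+1})$ is contractible.
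\end{proof}

\subsection{Germs and infinitesimal elements}

Let $Z=\dSp B\to X=\dSp A$ be a morphism in $\dAfnd$ such that $\pi_0A\to\pi_0B$ is surjective, with kernel $\mathfrak a$. The \emph{germ} $(Z\subseteq X)^\dagger$ is the limit of the affinoid subspaces of $X$ which contain $Z$.

\begin{defn}
An element of $R\in\mathsf{dAlg}$ is \emph{infinitesimal} if the corresponding map $K[t]\to R$ factors through $K\langle t/p^m\rangle$ for every $m\geqslant0$.
\end{defn}

\begin{lem}\label{lem:germ}
The germ lies in $\dAff$, and $(Z\subseteq X)^\dagger\to X$ is a monomorphism. Let $G$ be any generating set of the ideal $\mathfrak a$. Then $x\in X(R)$ lies in the germ if and only if $x(g)$ is infinitesimal for all $g\in G$.
\end{lem}
\begin{proof}
Since $G$ is the union of its finite generating subsets, we may assume that it is finite. Consider the rational subdomains $X_m:=\{|g|\leqslant|p^m|\text{ for all }g\in G\}$. By the proof of Proposition \ref{prop:affinoid}(ii), $X_m$ is the subfunctor of those $x$ for which every map $K[t]\to R$, $t\mapsto x(g)$, factors through $K\langle t/p^m\rangle$. So it suffices to show that each affinoid subspace $U\supseteq Z$ contains some $X_m$.

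Now $U$ is a finite union of rational subdomains, and covers are detected on $\pi_0$. So we may check this in the quasi-compact space $\operatorname{Spa}(\pi_0A,(\pi_0A)^\circ)$ \cite{Huber}. There the complement of $U$ is closed and misses $V(\mathfrak a)$. It is covered by the increasing open sets $\{\max_g|g|\geqslant|p^m|\}$, so it lies in one of them. Then $X_{m+1}\subseteq U$.
\end{proof}

\subsection{Stratifications}

We recall Soor's definitions, for $f:X=\dSp A\to Y$ in $\dAfnd$. The \emph{infinitesimal groupoid} is the simplicial object $\Inf(X/Y)_n:=(X\subseteq X^{n+1/Y})^\dagger$. Its colimit in $\PStk$ is the \emph{stratifying stack} $(X/Y)_\str$. We omit $Y$ when $Y=*$. The morphism $f$ is \emph{good} if:
\begin{itemize}
\item[$\star$] $\Inf(X)\to\Inf(Y)$ is a \emph{homotopy Kan fibration}: for $n\geqslant1$ and $0\leqslant k\leqslant n$, the map $\Inf(X)_n\to\Inf(X)(\Lambda^n_k)\times_{\Inf(Y)(\Lambda^n_k)}\Inf(Y)_n$ is an effective epimorphism;
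\item[$\star$] $X\to(X/Y)_\str$ is of universal $!$-descent for $\QCoh$ on $\PStk$.
\end{itemize}
A morphism of $\dRig$ lies in $E_\str$ if each of its base changes to an affinoid is a good morphism of affinoids.

For $x,x'\in X(R)$, write $x\sim x'$ if $x(a)-x'(a)$ is infinitesimal for every $a\in\pi_0A$.

\begin{prop}\label{prop:sets}
\begin{enumerate}[(i)]
\item The relation $\sim$ is an equivalence relation. It may be tested on any subset of $\pi_0A$ which generates a dense subalgebra.
\item The stratifying stack is the presheaf of sets $X_\str(R)=\pi_0X(R)/{\sim}$. More generally, $(X/Y)_\str$ is the image of
\[
q_f:X\to X_\str\times_{Y_\str}Y ,
\]
and $X\to(X/Y)_\str$ is representable.
\item The morphism $f$ is good if and only if $q_f$ is a representable effective epimorphism of universal $!$-descent.
\end{enumerate}
\end{prop}
\begin{proof}
(i): Let $G\subseteq\pi_0A$ generate a dense subalgebra. Ideals of affinoid algebras are closed. So the ideal of the diagonal $X\to X^{n+1/Y}$ is generated by the elements $\mathrm{pr}_i^*a-\mathrm{pr}_{i+1}^*a$ with $a\in G$. It is also generated by all the $\mathrm{pr}_i^*a-\mathrm{pr}_j^*a$ with $a\in\pi_0A$. By Lemma \ref{lem:germ}, the following are equivalent for $(x_0,\dots,x_n)\in X^{n+1/Y}(R)$:
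\begin{enumerate}[(a)]
\item the point lies in $\Inf(X/Y)_n(R)$;
\item $x_i(a)-x_{i+1}(a)$ is infinitesimal for all $i<n$ and $a\in G$;
\item $x_i\sim x_j$ for all $i,j$.
\end{enumerate}
The implication (b)$\Rightarrow$(c) for $Y=*$ and $n\leqslant2$ proves (i).

(ii): By (a)$\Leftrightarrow$(c), the simplicial space $\Inf(X/Y)(R)$ is the \v Cech nerve of $X(R)\to(\pi_0X(R)/{\sim})\times Y(R)$. Its colimit is the image of this map. For $Y=*$ this computes $X_\str$. Since $Y_\str$ is a presheaf of sets, $X_\str\times_{Y_\str}Y$ is a subfunctor of $X_\str\times Y$, which gives the second claim. A map $S\to(X/Y)_\str$ with $S\in\dAff$ lifts to $X$. The base change of $X$ along it is then $S\times_X\Inf(X/Y)_1\in\dAff$.

(iii): For $n\geqslant2$ the horn $\Lambda^n_k$ is contractible and contains all vertices of $\Delta^n$. So a \v Cech nerve takes the same value on both, and the horn condition is automatic. For $n=1$, both horn maps are the map $X\times_{X_\str}X\to X\times_{Y_\str}Y$. This is the base change of $q_f$ along the effective epimorphism $X\to X_\str$. Thus the first condition for goodness says that $q_f$ is an effective epimorphism. By (ii), $q_f$ is then the morphism $X\to(X/Y)_\str$.
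\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(iii)]
The class of morphisms in Proposition \ref{prop:sets}(iii) contains the equivalences, and is stable under base change and composition by Lemma \ref{lem:covers}(ii). For composable $f,g$, the morphism $q_{gf}$ is $q_f$ followed by a base change of $q_g$. So the good morphisms form a wide subcategory.

Suppose that $q_f$ is an effective epimorphism. Let $g:Y'\to Y$ be any morphism in $\dAfnd$, and let $f':X'\to Y'$ be the base change of $f$. We claim that the map of presheaves of sets
\begin{equation}\label{eq:pullback}
X'_\str\to X_\str\times_{Y_\str}Y'_\str
\end{equation}
is bijective. It is injective by Proposition \ref{prop:sets}(i), since the functions on $X$ and $Y'$ generate a dense subalgebra of those on $X'$. For surjectivity, let $x\in X(R)$ and $y'\in Y'(R)$ satisfy $f(x)\sim g(y')$. The hypothesis on $q_f$ gives $\tilde x\sim x$ with $f(\tilde x)\simeq g(y')$, and $(\tilde x,y')$ is a preimage.

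By \eqref{eq:pullback}, the morphism $q_{f'}$ is the base change of $q_f$ along $g$. Hence good morphisms are stable under base change, and $(-)_\str$ preserves their pullbacks. We have $*_\str=*$, and for $Y=*$ the hypothesis on $q_f$ always holds. So $(-)_\str$ also preserves finite products.

Now let $f$ be good. A map $S\to Y_\str$ with $S\in\dAff$ lifts to $Y$. Then the base change $X\times_YS\to X_\str\times_{Y_\str}S$ of $q_f$ is a $!$-cover by an object of $\dAff$. By (A) and locality on the target, $f_\str\in\widetilde E$. Altogether, $(-)_\str$ induces a symmetric monoidal functor $\Corr(\dAfnd,\mathrm{good})\to\Corr(\PStk,\widetilde E)$. So $\Strat$ is a six-functor formalism on $(\dAfnd,\mathrm{good})$.

Finally, $E_\str$ inherits stability under composition and base change. Its morphisms with affinoid target are exactly the good ones. Proposition \ref{prop:right}, applied to $\dAfnd\subseteq\dRig$, gives the unique extension of $\Strat$ to $(\dRig,E_\str)$.
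\end{proof}

\begin{thebibliography}{HHLN20}

\bibitem[ALRS26]{ALRS} J.~Ansch\"utz, A.-C.~Le Bras, J.~E.~Rodr\'iguez Camargo and P.~Scholze. Rational analytic prismatization. arXiv:2610.27918.

\bibitem[BH21]{BH} T.~Bachmann and M.~Hoyois. Norms in motivic homotopy theory. \emph{Ast\'erisque} 425, 2021.

\bibitem[BKK24]{BKK} O.~Ben-Bassat, J.~Kelly and K.~Kremnizer. A perspective on the foundations of derived analytic geometry. arXiv:2405.07936.

\bibitem[BK17]{BK} O.~Ben-Bassat and K.~Kremnizer. Non-Archimedean analytic geometry as relative algebraic geometry. \emph{Ann. Fac. Sci. Toulouse Math.} 26, 2017.

\bibitem[BGR84]{BGR} S.~Bosch, U.~G\"untzer and R.~Remmert. \emph{Non-Archimedean analysis}. Springer, 1984.

\bibitem[CS22]{CS} D.~Clausen and P.~Scholze. Condensed mathematics and complex geometry. Lecture notes, 2022.

\bibitem[CLL25]{CLL} B.~Cnossen, T.~Lenz and S.~Linskens. Universality of span 2-categories and the construction of 6-functor formalisms. arXiv:2505.19192.

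\bibitem[GR17]{GR} D.~Gaitsgory and N.~Rozenblyum. \emph{A study in derived algebraic geometry, Vol.~I}. American Mathematical Society, 2017.

\bibitem[Gla16]{Glasman} S.~Glasman. Day convolution for $\infty$-categories. \emph{Math. Res. Lett.} 23, 2016.

\bibitem[HHLN20]{HHLN} R.~Haugseng, F.~Hebestreit, S.~Linskens and J.~Nuiten. Two-variable fibrations, factorisation systems and $\infty$-categories of spans. arXiv:2011.11042.

\bibitem[HM24]{HM} C.~Heyer and L.~Mann. 6-functor formalisms and smooth representations. arXiv:2410.13038.

\bibitem[Hub93]{Huber} R.~Huber. Continuous valuations. \emph{Math. Z.} 212, 1993.

\bibitem[Kel16]{Kelly} J.~Kelly. Homotopy in exact categories. arXiv:1603.06557.

\bibitem[Kha]{Khan} A.~A.~Khan. Lisse extensions of weaves. Preprint.

\bibitem[LZ12]{LZ} Y.~Liu and W.~Zheng. Enhanced six operations and base change theorem for higher Artin stacks. arXiv:1211.5948.

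\bibitem[Lur09]{HTT} J.~Lurie. \emph{Higher topos theory}. Princeton University Press, 2009.

\bibitem[Lur17]{HA} J.~Lurie. \emph{Higher algebra}. 2017.

\bibitem[Mac22]{Macpherson} A.~W.~Macpherson. A bivariant Yoneda lemma and $(\infty,2)$-categories of correspondences. \emph{Algebr. Geom. Topol.} 22, 2022.

\bibitem[Man22]{Mann} L.~Mann. A $p$-adic 6-functor formalism in rigid-analytic geometry. arXiv:2206.02022.

\bibitem[Mat16]{Mathew} A.~Mathew. The Galois group of a stable homotopy theory. \emph{Adv. Math.} 291, 2016.

\bibitem[Nik16]{Nikolaus} T.~Nikolaus. Stable $\infty$-operads and the multiplicative Yoneda lemma. arXiv:1608.02901.

\bibitem[RC24]{RC} J.~E.~Rodr\'iguez Camargo. The analytic de Rham stack in rigid geometry. arXiv:2401.07738.

\bibitem[Sch99]{Schneiders} J.-P.~Schneiders. Quasi-abelian categories and sheaves. \emph{M\'em. Soc. Math. Fr.} 76, 1999.

\bibitem[Sch25]{Scholze} P.~Scholze. Six-functor formalisms. arXiv:2510.26269.

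\bibitem[Soo24]{Soor} A.~Soor. A six-functor formalism for quasi-coherent sheaves and stratifications on rigid-analytic varieties. arXiv:2409.07592.

\end{thebibliography}

\end{document}
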